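\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks[4]

\begin{document}

\title{Nonexistence of Ground States for the Kohn--Sham PBE Model:
The Stretched Hydrogen Molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether every neutral molecule has a ground state in the
spin-unpolarized Kohn--Sham model with the Perdew--Burke--Ernzerhof (PBE)
functional. We prove that the answer is negative: the energy of the hydrogen
molecule has no minimizer once the bond length is sufficiently large. The same
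holds for two electrons and two nuclei of any common charge $z\ge1$, with
integer or fractional occupation numbers. The proof combines a blow-up
analysis of minimizers in the dissociation limit with a rigidity theorem for
their level sets at low density, where the PBE integrand is not convex in the
gradient.
\end{abstract}

\tableofcontents

\section{Introduction}

Kohn--Sham theory (cf. \cite{KS,AC}) describes the electrons of a molecule by
minimizing a functional of orthonormal orbitals, in which the many-body effects
are collected in an exchange-correlation term. One of the most widely used
choices of this term is the generalized gradient approximation (GGA) of Perdew,
Burke and Ernzerhof \cite{PBE}. For two electrons, the spin-unpolarized model
has one doubly occupied orbital. Writing the density as $\rho=u^2$, one obtains
the constrained problem
\begin{equation}\label{E}
E(V):=\inf\Big\{\mathcal E(u):\ u\in H^1(\R^3,\R),\ \int_{\R^3}u^2dx=2\Big\},
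\end{equation}
where
\begin{equation}\label{energy}
\mathcal E(u):=T(u)+\int_{\R^3}Vu^2dx+J(u)+\int_{\R^3}h(|u|,|\nabla u|)dx.
\end{equation}
Here $T(u):=\frac12\int|\nabla u|^2$, $J(u):=\frac12\int\Phi_uu^2$,
$\Phi_u:=u^2*|x|^{-1}$, and
\[
V(x):=-\sum_{k=1}^K\frac{z_k}{|x-y_k|},\qquad z_k>0,\qquad Z:=\sum_{k=1}^Kz_k,
\]
is the potential of the nuclei.

To define $h(u,p)$ for $u>0$ and $p\ge0$, set
\[
\rho=u^2,\qquad k_F=(3\pi^2\rho)^{1/3},\qquad
r_s=\Big(\frac{3}{4\pi\rho}\Big)^{1/3},\qquad s=\frac{p}{k_Fu}.
\]
The exchange and correlation energies per particle of the uniform gas are
$-e_x$ and $-e_c$. With the parametrization \cite{PW} used in \cite{PBE},
\begin{equation}\label{PW}
\begin{gathered}
e_x=\frac{3k_F}{4\pi},\qquad
e_c=2A_0(1+\alpha r_s)\ln\Big(1+\frac1{2A_0Q}\Big),\\
Q=\beta_1r_s^{1/2}+\beta_2r_s+\beta_3r_s^{3/2}+\beta_4r_s^2,
\end{gathered}
\end{equation}
where $A_0=0.031091$, $\alpha=0.21370$ and
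$(\beta_1,\beta_2,\beta_3,\beta_4)=(7.5957,3.5876,1.6382,0.49294)$. The PBE
integrand is given by $h(0,p)=0$ and
\begin{equation}\label{h}
h=-\rho\,(e_xF_x+\omega),\qquad
F_x=1+\frac{\mu_0s^2}{1+\mu_0s^2/\kappa},\qquad
\omega=-\gamma_0\ln\Big(1-\frac qP\Big),
\end{equation}
where $\kappa=0.804$, $\mu_0\approx0.2195$, $\gamma_0=(1-\ln2)/\pi^2$, and
\begin{equation}\label{Y}
q=1-e^{-e_c/\gamma_0},\qquad P=1+Y+Y^2,\qquad
Y=\frac{(1-q)e_x}{\gamma_0q}\,\mu_0s^2 .
\end{equation}
In the notation of \cite{PBE} one has $Y=At^2$ and
$-\omega=\epsilon_c^{\rm unif}+H$, by the relation $\mu_0=\beta\pi^2/3$ imposed
there. We write
\[
L(u,p):=\tfrac12p^2+h(u,p),
\]
and denote by $h_\xi$ and $L_\xi$ the gradients of $h(u,|\xi|)$ and
$L(u,|\xi|)$ in $\xi\in\R^3$.

In the local density approximation, where $h$ does not depend on $p$, neutral
and positively charged molecules have ground states. This was proved by Le Bris
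\cite{LB} for integer occupation numbers, by Anantharaman and Canc\`es \cite{AC}
for fractional ones, and by Gontier \cite{Go} with spin polarization. The recent
work \cite{occ} treats prescribed occupation numbers for confined systems with
a weakly lower semicontinuous energy. For gradient-dependent functionals, the
closest earlier result is \cite[Theorem 2]{AC}. It gives a minimizer of
\eqref{E} for $Z\ge2$, under conditions on $h$ which include the convexity of
$\xi\mapsto L(u,|\xi|)$. We refer to \cite[Section 4]{GLO} for further
discussion.

We shall see that PBE violates this convexity at every sufficiently small
density. That fact does not decide the existence question, because many
nonconvex scalar problems have minimizers (cf. \cite[Chapter 11]{Da}). To our
knowledge it has remained open, even for two electrons, whether every neutral
molecule has a PBE ground state in the following sense.

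\begin{defn}(\emph{Ground states}). A ground state is a minimizer $u\ge0$ of
\eqref{E}. Its chemical potential is the Lagrange multiplier $\mu\in\R$ in
\begin{equation}\label{EL}
-\dv L_\xi(u,\nabla u)+h_u(u,|\nabla u|)+2(V+\Phi_u-\mu)u=0\quad\text{in }\R^3.
\end{equation}
\end{defn}

The sign condition is no restriction, since $\mathcal E(|u|)=\mathcal E(u)$.

\subsection{Main results}

Let $E_z(R)$ denote the problem \eqref{E} for the diatomic potential
\begin{equation}\label{V}
V(x)=-\frac z{|x-y_1|}-\frac z{|x-y_2|},\qquad |y_1-y_2|=R.
\end{equation}
Our main result answers the above question in the negative.

\begin{thm}\label{th1}
For every $z\ge1$ there exists $R_0(z)<\infty$ such that $E_z(R)$ has no
minimizer for any $R\ge R_0(z)$. In particular, the neutral molecule
$\mathrm H_2$ has no ground state in the spin-unpolarized PBE model at large
bond lengths.
\end{thm}

\begin{rem}
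$(1)$. The extended Kohn--Sham model minimizes over operators $0\le\gamma\le1$
with $\mathrm{Tr}\,\gamma=1$, with density $\rho_\gamma(x)=2\gamma(x,x)$ and
kinetic energy $\mathrm{Tr}(-\Delta\gamma)$. By \cite{HO} one has
$\mathrm{Tr}(-\Delta\gamma)\ge T(\sqrt{\rho_\gamma})$, with equality for real
projections of rank one. Any minimizer $\gamma$ would thus give a minimizer
$\sqrt{\rho_\gamma}$ of \eqref{E}. Hence Theorem \ref{th1} also holds for
fractional occupation numbers.

$(2)$. By Lemma \ref{lem:global}, the infimum is finite and $\mathcal E$ is
continuous on $H^1(\R^3)$. Therefore, for $R\ge R_0(z)$ no minimizing sequence
converges in $H^1(\R^3)$. This applies to Galerkin minimizers as the basis
becomes complete.

$(3)$. The obstruction occurs at very low density, and our proof gives no
numerical value of $R_0(z)$. We make no claim about equilibrium bond lengths or
about the spin-polarized model.
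\end{rem}

Theorem \ref{th1} rests on a geometric restriction which is valid for any
arrangement of nuclei. By Lemma \ref{lem:min}, a ground state $u$ is positive
and continuous, and it tends to zero at infinity. For $t>0$, let $O_t$ be the
unbounded component of $\{u<t\}$, and put $K_t:=\R^3\setminus O_t$. Thus $K_t$
is the compact set $\{u\ge t\}$ with its cavities filled in.

\begin{thm}\label{th2}
For every $\nu\in(0,1]$ there exists $t_\nu>0$, depending only on $\nu$, with
the following property. Let $u$ be a ground state with chemical potential
$\mu$, and suppose that for some $t_*\in(0,t_\nu]$,
\begin{equation}\label{hyp}
V-\mu\ge\nu\quad\text{in }\ \{u<t_*\}.
\end{equation}
Then $K_t$ is connected for every $t\in(0,t_*)$.
\end{thm}

In other words, a ground state cannot consist of two lumps separated by a very
deep valley. We explain the argument in three steps.

The first step is to show that at low density, $|\nabla u|$ must avoid an
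interval $(p_0(u),p_1(u))$. The low-density region is thereby split into a flat
phase and a steep phase. The reason is that, as $u\to0$, the integrand $L$
resembles the optimal design integrand of Kohn and Strang \cite{KSt}.

The second step is to prove that the phase cannot change along a level surface
of $u$. This mechanism goes back to Murat and Tartar \cite{MT} for two-phase
conductors. Casado-D\'iaz \cite{CD} removed their smoothness assumption on the
interface by proving that the flux is in $H^1$ and has zero curl; see also
\cite{CM} for the regularity of the flux. We adapt his idea to an integrand
whose phases depend on $u$ itself. A barrier shows that the outermost point of
a low level surface is steep. The whole surface is then steep, so it cannot
pinch off as the level rises. This gives Theorem \ref{th2}.

The third step is to prove that ground states of $E_z(R)$ would nevertheless
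split into two lumps, with $\mu$ bounded away from zero, as $R\to\infty$. Here
our argument resembles the blow-up analysis developed by Chen, Guo and Zhang \cite{CGZ} for
$L^2$-critical fermionic systems with Coulomb potential. We
exclude the vanishing of a limiting profile by evaluating the
limit of the Lagrange multipliers in two ways, once spectrally and once from
the energy identity (compare \cite[Section 4]{CGZ}). We do this for the profiles at the
two nuclei. As in \cite[Section 2.1]{CGZ}, we also probe the Coulomb tail with
widely spread test functions. The resulting proof that $\mu<0$ is related to
the argument of \cite{BBL} for neutral systems.

Section 2 studies the PBE integrand and the basic properties of ground states.
Section 3 contains the proof of Theorem \ref{th2}. In Section 4 we analyze the
limit $R\to\infty$ and deduce Theorem \ref{th1}.

\section{Analytical Properties of Minimizers for $E(V)$}

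We begin with bounds on $h$ at all densities. Let
$\D:=\frac12(u\partial_u+p\partial_p)$, so that $\D\rho=\rho$ and
$\D s^2=-\frac23s^2$.

\begin{lem}\label{lem:global}
For all $u>0$ and $p\ge0$ we have
\begin{equation}\label{growth}
-Cu^{8/3}\le h\le0,\qquad |h_p|\le Cu,\qquad |h_u|\le Cu^{5/3},
\end{equation}
and
\begin{equation}\label{Dh}
\D h\ge-1.125\,u^{8/3}-0.0675\,up-0.102\,u^2 .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} The constants in \eqref{PW} satisfy
$\beta_3\ge\alpha\beta_1$ and $2A_0\beta_2\ge\alpha$. Hence
$Q\ge\beta_1r_s^{1/2}(1+\alpha r_s)$ and $2A_0Q\ge\alpha r_s$. Moreover
$r_sQ'\le2Q$ and $r_s(1+\alpha r_s)\le CQ$. Since
$\D=-\frac13r_s\partial_{r_s}$ on functions of $\rho$, we get
$e_c+|\D e_c|\le Ce_x$ and
\begin{equation}\label{ec}
\begin{gathered}
e_c\le\frac1{\beta_1r_s^{1/2}}\le0.1672\,\rho^{1/6}\le0.05+0.14\,\rho^{1/3},\\
\D e_c\le\frac{4A_0(1+\alpha r_s)}{3(1+2A_0Q)}\le\frac43A_0\le0.0415.
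\end{gathered}
\end{equation}

Clearly $0\le\omega\le e_c$ and $\gamma_0q\le e_c$. From \eqref{Y} we find
$\D q=(1-q)\D e_c/\gamma_0$ and $\D\ln Y=-\frac13-\D e_c/(\gamma_0q)$. With
$W:=(Y+2Y^2)/P$, it follows that
\[
\D\omega=\frac{(1-q)\D e_c+W(\D e_c+\gamma_0q/3)}{P-q},\qquad
s\,\partial_s\omega=-\frac{2\gamma_0qW}{P-q}.
\]
Since $0\le W\le Y+Y^2=(P-q)-(1-q)$, we obtain
\begin{equation}\label{om}
\D\omega\le(\D e_c)_++\frac{\gamma_0}3\le0.052,\qquad
|\D\omega|+|s\,\partial_s\omega|\le Ce_x.
\end{equation}
The bounds $W\le2Y$ and $P-q\ge2\sqrt{(1-q)Y}$ also give
$|\partial_s\omega|\le2(\gamma_0q\mu_0e_x)^{1/2}\le Ce_x$. The functions $F_x$,
$F_x'$ and $sF_x'$ are bounded. Thus \eqref{growth} follows from
$\partial_p=(k_Fu)^{-1}\partial_s$ and $uh_u=2\D h-ph_p$.

Finally, $\D F_x\le0$ and
$F_x\le1+\frac12\sqrt{\kappa\mu_0}\,s\le1+0.211s$. Therefore
\[
-\D h\le\frac43\rho e_xF_x+\rho(e_c+\D\omega)
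\le\Big(\frac3\pi\Big)^{1/3}u^{8/3}+\frac{0.211}\pi up+\rho(e_c+0.052).
\]
Since $(3/\pi)^{1/3}<0.985$, the bound \eqref{Dh} follows from \eqref{ec}. \qed

\medskip
The next lemma describes the failure of convexity at low density.

\begin{lem}\label{lem:low}
There exist $t_0>0$ and smooth functions $0<p_0<p_1$, $\tau>0$ and $\ell$ on
$(0,t_0)$ such that the following holds for $0<u<t_0$.
\begin{enumerate}
\item $L(u,p)\ge\ell(u)+\tau(u)p$ for all $p\ge0$, with equality exactly at
$p_0(u)$ and $p_1(u)$. Moreover, $p_1(u)\le Cu^{4/3}$.
\item If $p\in[0,p_0(u)]\cup[p_1(u),\infty)$, then $L_p\ge0$,
$L_{pp}\ge\frac12$, and
\begin{equation}\label{contact}
|h_p|\le Cu^{4/3},\qquad pL_p-uh_u\ge\max\{p,L_p\}^2.
\end{equation}
\item If $|\xi|\ge ku$ with $k>0$, then the first derivatives of $h_\xi$ in
$(u,\xi)$ are bounded by $C_ku^2$. For every compact $I\subset(0,t_0)$, the
derivatives of $h$ of order at most two are bounded on $I\times[0,\infty)$.
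\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} Put $\varepsilon=u^{1/3}$, $e=\rho e_x$ and
$\lambda=2\pi k_F/3$. Then $e$ is a constant multiple of $u^{8/3}$, and
$p^2/2=e\lambda s^2$. With $F(\varepsilon,s):=F_x+\omega/e_x\ge1$ and
$G(\varepsilon,s):=F(\varepsilon,0)-F(\varepsilon,s)$, we have
\[
L=e\big(g(s)-F(\varepsilon,0)\big),\qquad g(s):=\lambda s^2+G(\varepsilon,s).
\]

{\em Step 1.} We first describe $G$. By \eqref{PW}, the quotients $e_c/e_x$,
$q/e_x$ and $Y/s^2$ are positive analytic functions of $\varepsilon$ near
$\varepsilon=0$, and
\[
c:=\lim_{u\to0}\frac{e_c}{e_x}
=\frac{\alpha}{\beta_4}\cdot\frac{4\pi}3\Big(\frac4{9\pi}\Big)^{1/3}
=0.946\ldots>\kappa.
\]
Hence $F$ is a smooth function of $\varepsilon\in[0,\varepsilon_0]$ and
$\varsigma:=s^2/(1+s^2)\in[0,1]$, for some $\varepsilon_0>0$. The terms of
order $s^2$ in $F_x$ and $\omega/e_x$ cancel exactly, by \eqref{h} and
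\eqref{Y}. Thus $G=\varsigma^2\tilde G$ with $\tilde G$ smooth. At
$\varepsilon=0$ we have $Y=\mu_0s^2/c$ and $\omega/e_x=c/P$, so that
\[
G(0,s)=\frac{cY^2\big(m+(m-1)Y\big)}{(1+Y+Y^2)(1+mY)},\qquad m:=\frac c\kappa>1.
\]
It follows that $\tilde G(0,\cdot)>0$ on $[0,1]$. After decreasing
$\varepsilon_0$, there are constants $\bar s,c_1>0$ such that
\begin{equation}\label{G1}
G_{ss}\ge0\ \text{ and }\ G_s\ge c_1s^3\quad\text{on }[0,\bar s],\qquad
G\ge c_1\quad\text{on }[\bar s,\infty).
\end{equation}
Writing $G_\infty(\varepsilon):=G(\varepsilon,\infty)=c-\kappa+O(\varepsilon)$,
we also have
\begin{equation}\label{G2}
|\partial_\varepsilon^i\partial_s^j(G-G_\infty)|\le C(1+s)^{-2-j},\qquad i+j\le2.
\end{equation}
Since $h_p=\frac3{4\pi}uG_s$, and $|\xi|\ge ku$ means $s\ge k/k_F$, assertion 3
follows from \eqref{G2}.

{\em Step 2.} We next construct the common tangent. Let $a$ range over a small
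fixed neighborhood of $a_*:=\sqrt{c-\kappa}$, and consider
$g_a(s):=g(s)-2a\sqrt\lambda s$ as $u\to0$. By \eqref{G1}, $g_a''\ge2\lambda$ on
$[0,\bar s]$. Its minimum $m_0$ on this interval is attained at a unique point
$s_0$, with $0<s_0=O(\lambda^{1/6})$ and $m_0=o(1)$.

For $s\ge\bar s$ put $x=\sqrt\lambda s$, so that $g_a=x^2-2ax+G$. For a small
fixed $\bar x>0$, we have $g_a\ge c_1/2$ if $x\le\bar x$. On $x\ge\bar x$,
\eqref{G2} gives $g_a=x^2-2ax+G_\infty+O(\lambda)$, with the error bounded in
$C^2$. Hence the minimum $m_1$ of $g_a$ on $[\bar s,\infty)$ is attained at a
unique point $s_1$, and
\[
\sqrt\lambda s_1=a+o(1),\qquad m_1=a_*^2-a^2+o(1),\qquad
g''\ge\lambda\ \text{ on }[s_1,\infty).
\]
Both minima are nondegenerate, and
$\partial_a(m_0-m_1)=2\sqrt\lambda(s_1-s_0)>0$. By the implicit function
theorem, $m_0=m_1$ for a unique $a=a_*+o(1)$, which depends smoothly on $u$.
Setting $p_i=k_Fus_i$, we obtain assertion 1, with
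\begin{equation}\label{tau}
\tau^2=2a^2e\le e,\qquad p_1^2=2e\lambda s_1^2=(2a_*^2+o(1))e\le e.
\end{equation}
We also obtain $L_{pp}=g''/(2\lambda)\ge\frac12$ and $L_p\ge0$ on
$[0,p_0]\cup[p_1,\infty)$.

{\em Step 3.} It remains to prove \eqref{contact}. Since $s_0\to0$ and
$s_1\to\infty$, we have $sG_s=o(1)$ uniformly on $[0,s_0]\cup[s_1,\infty)$.
On this set, therefore,
\[
-uh_u=e\Big(\frac83F+\frac13\varepsilon F_\varepsilon+\frac53sG_s\Big)\ge2e.
\]
If $p\le p_0$, then both $p$ and $L_p$ lie in $[0,\sqrt e]$ by \eqref{tau},
which gives \eqref{contact}. If $p\ge p_1$, then $ph_p=esG_s=o(e)$ and
$h_p=o(\sqrt e)$. Thus $p^2$ and $L_p^2$ are both equal to $pL_p+o(e)$, and
\eqref{contact} follows again. \qed

\begin{rem}
A numerical check of the hypotheses of \cite{AC} is reported there for the
parametrization \cite{PZ} of $e_c$. Using that parametrization in \eqref{h}
does not restore convexity at very low density. It gives $c=0.93\ldots>\kappa$,
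and the above proof is unchanged.
\end{rem}

\begin{lem}\label{lem:min}
Let $u\ge0$ be a minimizer of $E(V)$. The constants $C$ and $\beta\in(0,1)$
below depend only on $Z$.
\begin{enumerate}
\item $u$ solves \eqref{EL}, $\|u\|_{H^1}+\|\Phi_u\|_{W^{1,\infty}}+|\mu|\le C$,
and
\begin{equation}\label{mu}
2\mu=T(u)+\int Vu^2+2J(u)+\int\D h(u,|\nabla u|).
\end{equation}
\item $u$ is positive and tends to zero at infinity,
$\|u\|_{C^\beta(\R^3)}\le C$, and
\begin{equation}\label{harnack}
\sup_{B_1(x)}u\le C\inf_{B_1(x)}u\quad\text{for all }x\in\R^3.
\end{equation}
Away from the nuclei, $\nabla u\in L^r_{loc}$ for all $r<\infty$.
\item $|\nabla u|\notin\big(p_0(u),p_1(u)\big)$ almost everywhere in $\{u<t_0\}$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} 1. By \eqref{growth} and the Hardy and Sobolev
inequalities, $\mathcal E\ge T-C\sqrt T$ on the constraint set. A fixed test
function gives $E(V)\le C$. This bounds $u$ in $H^1$, and Hardy's inequality
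then bounds $\Phi_u$ and $\nabla\Phi_u$. By \eqref{growth}, $h(|u|,|\xi|)$ is
$C^1$ on $\R\times\R^3$ and $\mathcal E$ is differentiable on $H^1$. This gives
\eqref{EL}. Testing it with $u$ yields \eqref{mu} and the bound on $\mu$.

2. We write \eqref{EL} as the linear equation
\begin{equation}\label{linear}
-\dv(\nabla u+\mathbf bu)+Uu=0,\qquad \mathbf b:=\frac{h_\xi}u,\qquad
U:=\frac{h_u}u+2(V+\Phi_u-\mu),
\end{equation}
where the quotients are taken to be zero on $\{u=0\}$. By \eqref{growth},
$|\mathbf b|\le C$ and $\|U\|_{L^2(B_2(x))}\le C$ for all $x$. The Harnack
inequality and the H\"older estimate for such equations \cite{St} give
\eqref{harnack} and the bound in $C^\beta$. Positivity and decay follow from
\eqref{harnack} and $\int u^2=2$. Away from the nuclei, $\mathbf bu$ and $Uu$
are locally bounded. The Calder\'on--Zygmund estimate therefore gives
$\nabla u\in L^r_{loc}$.

3. Let $x_0\in\{u<t_0\}$ be an $L^2$-Lebesgue point of $\nabla u$ which is not a
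nucleus, and put $\xi_0=\nabla u(x_0)$. For $\varphi\in W_0^{1,\infty}(B_1)$,
consider $u+r\varphi((x-x_0)/r)$ as $r\to0$. The mass, the nuclear attraction
and $J$ change by $O(r^4)$. Restoring the mass by a constant factor also costs
$O(r^4)$. Dividing the energy difference by $r^3$, we get from minimality that
\[
\frac1{|B_1|}\int_{B_1}L\big(u(x_0),|\xi_0+\nabla\varphi|\big)dx
\ge L\big(u(x_0),|\xi_0|\big).
\]
Since $\varphi$ is scalar, the infimum of the left side is the convex envelope
of $L(u(x_0),|\cdot|)$ at $\xi_0$ (cf. \cite[Theorems 5.3 and 6.9]{Da}). If
$p_0<|\xi_0|<p_1$, this envelope is at most
$\ell+\tau|\xi_0|<L(u(x_0),|\xi_0|)$, a contradiction. \qed

\section{Rigidity of Minimizers at Low Density}

Throughout this section, $u$ is a ground state and
$\Omega:=\{u<t_0\}\setminus\{y_1,\dots,y_K\}$. By Lemma \ref{lem:min} (3), we
can define a measurable phase function on $\Omega$ by
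\[
\theta=0\ \text{ if }|\nabla u|\le p_0(u),\qquad
\theta=1\ \text{ if }|\nabla u|\ge p_1(u).
\]
We normalize the flux and the gradient by setting
\begin{equation}\label{sigma}
\sigma:=\frac{L_\xi(u,\nabla u)}{\tau(u)},\qquad
\eta:=\frac{\nabla u}{p_\theta(u)}.
\end{equation}
Both vectors have length at most $1$ where $\theta=0$, and at least $1$ where
$\theta=1$. They belong to $L^r_{loc}(\Omega)$ for all $r<\infty$.

In the next two lemmas we work in a ball compactly contained in $\Omega$. There
$u$ takes values in a compact subset of $(0,t_0)$, on which the constants may
depend. We write $\delta_af:=f(\cdot+a)-f$ for small $a\in\R^3$, and
$\Lambda:=1+|\sigma|+|\sigma(\cdot+a)|$.

\begin{lem}\label{lem:H1}
The fields $\sigma$ and $\eta$ belong to $H^1_{loc}(\Omega)$, and
$\dv\sigma\in L^r_{loc}(\Omega)$ for all $r<\infty$.
\end{lem}

\noindent\textbf{Proof.} Let $\pi_0(u,r)\in[0,p_0]$ for $0\le r\le1$, and
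$\pi_1(u,r)\in[p_1,\infty)$ for $r\ge1$, be the solutions of
$L_p(u,\pi_i)=\tau(u)r$. The ranges of $r$ do not depend on $u$, which is the
reason for the normalization \eqref{sigma}. By Lemma \ref{lem:low},
\begin{equation}\label{pi}
\nabla u=\pi_\theta(u,|\sigma|)\frac\sigma{|\sigma|},\qquad
C^{-1}\le\partial_r\pi_i\le C,\qquad|\partial_u\pi_i|\le C(1+r).
\end{equation}

Testing \eqref{EL} with $\varphi/\tau(u)$, we find
\begin{equation}\label{divs}
\dv\sigma=b(u,|\sigma|)+\frac{2(V+\Phi_u-\mu)u}{\tau(u)},\qquad
b(u,r):=\frac{h_u(u,\pi_i)-\tau'(u)\,r\pi_i}{\tau(u)}.
\end{equation}
Differentiating $L(u,p_i(u))=\ell+\tau p_i$ gives
$h_u(u,p_i)-\tau'p_i=\ell'$ for $i=0,1$. Hence the two branches of $b$ agree at
$r=1$. Moreover, $|\partial_rb|\le C(1+r)$ and
$|b|+|\partial_ub|\le C(1+r)^2$. This proves the assertion on $\dv\sigma$, and
also
\begin{equation}\label{ddiv}
|\delta_a\dv\sigma|\le C\big(\Lambda|\delta_a\sigma|+\Lambda^2|\delta_au|+|a|\big).
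\end{equation}

Let $v$ be a primitive of $\tau$ composed with $u$, so that
$\nabla v=\tau(u)\nabla u$. For unit vectors $n,n'$ and nonnegative numbers
$r,r',f,f'$, one has
\[
(rn-r'n')\cdot(fn-f'n')=(r-r')(f-f')+(1-n\cdot n')(rf'+r'f).
\]
For fixed $u$, the function $\pi_i(u,r)-r/C$ is nonnegative and nondecreasing
in $r$, and it jumps upward at $r=1$. The identity shows that, at a fixed value
of $u$, the relation between $\sigma$ and $\nabla v$ is strongly monotone.
Changing the value of $u$ within one branch changes $\nabla v$ by at most
$C\Lambda|\delta_au|$, by \eqref{pi}. Consequently,
\begin{equation}\label{mono}
\delta_a\sigma\cdot\delta_a\nabla v\ge
C^{-1}|\delta_a\sigma|^2-C\Lambda^2|\delta_au|^2.
\end{equation}

For a cut-off function $\zeta$, we have
$\int\delta_a\sigma\cdot\nabla(\zeta^2\delta_av)
=-\int\zeta^2\delta_av\,\delta_a\dv\sigma$. Using \eqref{ddiv}, \eqref{mono},
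$|\delta_av|\le C|\delta_au|$ and Young's inequality, we obtain
\[
\int\zeta^2|\delta_a\sigma|^2\le
C\int_{\operatorname{supp}\zeta}\Lambda^2\big(|\delta_au|^2+|a|^2\big)\le C|a|^2,
\]
since $\nabla u\in L^4_{loc}$. Thus $\sigma\in H^1_{loc}$.

Finally, $\eta=(\pi_\theta/p_\theta)\sigma/|\sigma|$, and both branches of
$\pi_i/p_i$ equal $1$ at $r=1$. Hence
$|\delta_a\eta|\le C(|\delta_a\sigma|+\Lambda|\delta_au|)$, and
$\eta\in H^1_{loc}$. \qed

\begin{lem}\label{lem:chart}
The field $\eta$ has a continuous representative in $\Omega$. If
$\eta(x_0)\ne0$, then a neighborhood of $x_0$ admits $C^1$ coordinates
$(w,x')\in(-d,d)^3$, centered at $x_0$, in which $u$ is a strictly increasing
function of $w$ alone, and $\theta$ is almost everywhere a function of $w$
alone.
\end{lem}

\noindent\textbf{Proof.} {\em Step 1.} We claim that $\curl\eta=0$. By
\eqref{sigma},
\[
\theta\eta=\frac{\nabla u}{p_1(u)-p_0(u)}-\varkappa(u)\eta,\qquad
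\varkappa:=\frac{p_0}{p_1-p_0}>0.
\]
The first term is a gradient, and $\nabla u\times\eta=0$. Hence
\begin{equation}\label{curl}
\curl(\theta\eta)=-\varkappa(u)\curl\eta\in L^2_{loc}.
\end{equation}
Fix $n\in\R^3$ and put $\mathbf c=\eta\times n\in H^1_{loc}$. Then
\[
f:=\dv(\theta\mathbf c)-\theta\dv\mathbf c
=n\cdot\big(\curl(\theta\eta)-\theta\curl\eta\big)\in L^2_{loc}.
\]
Let $\theta_\epsilon$ be a mollification of $\theta$. The commutator lemma of
DiPerna and Lions \cite[Lemma II.1]{DL} states that
$\mathbf c\cdot\nabla\theta_\epsilon\to f$ in $L^1_{loc}$. Take
$\chi(t)=3t^2-2t^3$. Since $\theta\in\{0,1\}$, we have $\chi(\theta)=\theta$ and
$\chi'(\theta)=0$. Thus
$\mathbf c\cdot\nabla\chi(\theta_\epsilon)
=\chi'(\theta_\epsilon)\,\mathbf c\cdot\nabla\theta_\epsilon$
tends to $f$ in distributions, and to zero in $L^1_{loc}$. It follows that
$f=0$. Together with \eqref{curl}, this gives
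$(\theta+\varkappa(u))\curl\eta=0$, which proves the claim. Locally, therefore,
$\eta=\nabla w$ with $w\in H^2$.

{\em Step 2.} We next prove that $w\in C^1$. We have
$\sigma=\mathcal A(u,\eta)$, where
\[
\mathcal A(u,\eta):=\frac{L_p(u,p_i(u)|\eta|)}{\tau(u)}\frac\eta{|\eta|},
\]
with $i=0$ for $|\eta|\le1$ and $i=1$ for $|\eta|\ge1$. This map is continuous,
and $|\partial_u\mathcal A|\le C(1+|\eta|)$. For $|\eta|\ne0,1$, its Jacobian in
$\eta$ is symmetric with eigenvalues in $[C^{-1},C]$. Averaging the Jacobian
along segments gives
$\delta_a\sigma=M_a\nabla\delta_aw+O(\Lambda|\delta_au|)$, where the measurable
matrices $M_a$ are uniformly bounded and elliptic. Moreover,
$\delta_a\dv\sigma=\dv\big(a\int_0^1(\dv\sigma)(\cdot+ta)dt\big)$. Hence
\[
\dv\Big(M_a\nabla\frac{\delta_aw}{|a|}\Big)=\dv E_a,
\]
where $E_a$ is bounded in $L^4$ uniformly in $a$. The De Giorgi--Nash estimate
\cite[Theorem 8.24]{GT} bounds $\delta_aw/|a|$ in a H\"older space on smaller
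balls. Thus $\eta=\nabla w$ is continuous.

{\em Step 3.} If $\eta(x_0)\ne0$, normalize $w(x_0)=0$ and complete $w$ to $C^1$
coordinates. Since $\nabla u=p_\theta(u)\nabla w$, the weak derivatives of $u$
in $x'$ vanish. Hence $u=\phi(w)$, with $\phi'(w)=p_\theta(\phi(w))>0$ almost
everywhere. As $p_0<p_1$, this identity determines $\theta$ as a function of
$w$. \qed

\medskip
We now locate one steep point on each low level surface. By \eqref{growth}, if
$t_\nu\le t_0$ is small, then \eqref{hyp} implies
\begin{equation}\label{Upos}
\{u<t_*\}\subset\Omega\quad\text{and}\quad U\ge\nu\ \text{ in }\{u<t_*\},
\end{equation}
where $U$ is as in \eqref{linear}.

\begin{lem}\label{lem:barrier}
If $t_\nu$ is sufficiently small, then under \eqref{hyp} and for every
$t\in(0,t_*)$, there is a point $x_0\in\partial K_t$ with $|\eta(x_0)|>1$.
\end{lem}

\noindent\textbf{Proof.} The set $K_t$ is nonempty, because it contains the
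nuclei. Let $x_0$ maximize the first coordinate on $K_t$, and translate so that
$x_0=0$. Then $u(0)=t$, and $u<t$ in $H:=\{x_1>0\}$. Put
\[
k=\sqrt{\nu/2},\qquad\bar u=te^{-kx_1},\qquad
\bar{\mathbf h}=h_\xi(\bar u,\nabla\bar u),\qquad
\varphi=(u-\bar u)_+\mathbf 1_H.
\]
Since $|\nabla\bar u|\le u$ on $\{\varphi>0\}$, we have $\varphi\in H^1(\R^3)$.
Constants in this proof depend only on $\nu$. For small $t$, Lemma
\ref{lem:low} gives $|\nabla\bar u|\ge p_1(\bar u)$,
$|\bar{\mathbf h}|\le C\bar u^{4/3}$ and
$|\dv\bar{\mathbf h}|\le Ct^2\bar u$ in $H$.

We claim that, almost everywhere in $\{\varphi>0\}$,
\begin{equation}\label{diff}
|h_\xi(u,\nabla u)-\bar{\mathbf h}|\le Ct^{1/3}(\varphi+|\nabla\varphi|).
\end{equation}
If $\varphi+|\nabla\varphi|\le k\bar u/2$, then Lemma \ref{lem:low} (3), with
$k/3$ in place of $k$, applies on the segment from $(\bar u,\nabla\bar u)$ to
$(u,\nabla u)$. This gives \eqref{diff}. Otherwise
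$u\le C(\varphi+|\nabla\varphi|)$, and both terms on the left of \eqref{diff}
are bounded by $Ct^{1/3}u$, in view of \eqref{contact}.

Test \eqref{linear} with $\varphi$, and integrate by parts in the terms
containing $\bar u$ and $\bar{\mathbf h}$. We obtain
\[
\int|\nabla\varphi|^2+\int\big(h_\xi(u,\nabla u)-\bar{\mathbf h}\big)\cdot\nabla\varphi
+\int\big(Uu-k^2\bar u-\dv\bar{\mathbf h}\big)\varphi=0.
\]
By \eqref{Upos}, the last integral is at least $\nu\int\varphi^2$ for small $t$.
Thus \eqref{diff} implies $\varphi=0$, that is, $u\le te^{-kx_1}$ in $H$.

If $|\eta(0)|\le1$, then the continuity of $\eta$ gives
$|\nabla u|\le2p_1(u)\le Ct^{4/3}<kt$ almost everywhere near $0$. This is
incompatible with $u(0)=t$ and $u\le te^{-kx_1}$ in $H$. \qed

\subsection{Proof of Theorem \ref{th2}}

Put $S:=\{u\ge t_*\}$ and
$\mathcal I:=\{t\in(0,t_*):K_t\text{ is connected}\}$. We prove
$\mathcal I=(0,t_*)$ in three steps.

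{\em Step 1.} We show that for $0<t<t_*$, every component of $K_t$ meets $S$.
Suppose first that a component $N$ of $\{u>t'\}$, with $0<t'<t_*$, misses $S$.
Testing \eqref{linear} with $(u-t')\mathbf 1_N$ gives
\[
\int_NL_\xi(u,\nabla u)\cdot\nabla u+\int_NUu(u-t')=0.
\]
This contradicts $L_p\ge0$ and \eqref{Upos}.

Now every component of $K_t$ contains a point $x\in\partial K_t$, and $u(x)=t$.
For $t'<t$, let $N_{t'}$ be the component of $\{u>t'\}$ containing $x$. The
compact connected sets $\overline{N_{t'}}$ decrease as $t'\nearrow t$, and they
all meet $S$. Their intersection is a connected subset of
$\{u\ge t\}\subset K_t$ which contains $x$ and meets $S$, as required.

Consequently, $t\in\mathcal I$ if and only if $S$ lies in a single component of
$K_t$. This holds for small $t$, because $u$ is bounded away from zero on a ball
containing $S$. Since $K_t$ decreases in $t$, the set $\mathcal I$ is an
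interval with left endpoint $0$. It is closed in $(0,t_*)$, because
$K_t=\bigcap_{t'<t}K_{t'}$.

{\em Step 2.} We show that if $t\in\mathcal I$, then $|\eta|\ge1$ on
$\partial K_t$. The closed connected sets $\overline{O_t}$ and $K_t$ cover
$\R^3$. Since $\R^3$ is simply connected, and hence unicoherent, their
intersection $\partial K_t$ is connected.

Let $\Sigma$ be the set of points of $\partial K_t$ having a neighborhood on
which $\theta=1$ almost everywhere. It is relatively open, and it is nonempty
by Lemma \ref{lem:barrier}. Let $x\in\overline\Sigma$. Then $|\eta(x)|\ge1$, so
Lemma \ref{lem:chart} applies at $x$. The chart contains a point of $\Sigma$,
which lies on $\{u=t\}=\{w=0\}$. As $\theta$ depends only on $w$, it equals $1$
for almost all $w$ near $0$. Hence $x\in\Sigma$. We conclude that
$\Sigma=\partial K_t$.

{\em Step 3.} We finally show that $\mathcal I$ is open. Let $t\in\mathcal I$.
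By Step 2, Lemma \ref{lem:chart} applies at every point of $\partial K_t$. In
each chart, $\{w<0\}$ is a connected subset of $\{u<t\}$ which meets $O_t$, and
so it lies in $O_t$. On the other hand, $\{w\ge0\}\subset K_t$. Thus $K_t$ is a
connected $C^1$ manifold with boundary. Its interior is connected, and $u>t$ at
all interior points sufficiently close to $\partial K_t$.

Choose a compact connected set $S'$ with
$S\subset S'\subset\operatorname{int}K_t$. For small
$d\in(0,\operatorname{dist}(S',O_t))$, we have $u>t$ on the compact set
$\Gamma:=\{x:\operatorname{dist}(x,O_t)=d\}$. If $t'>t$ is close to $t$, then
$O_{t'}$ misses $\Gamma$. Since $O_{t'}$ is connected and contains $O_t$, it also
misses $S'$. Hence $S'\subset K_{t'}$, and $t'\in\mathcal I$ by Step 1. This
proves Theorem \ref{th2}. \qed

\section{Limiting Behavior of Minimizers as $R\to\infty$}

We need two estimates for the chemical potential. The first bounds the right
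side of \eqref{mu} from below when only one nucleus is present.

\begin{lem}\label{lem:lower}
If $z\ge1$, $0\le u\in H^1(\R^3)$ and $\int u^2=2$, then
\[
T(u)-z\int\frac{u^2}{|x|}+2J(u)+\int\D h(u,|\nabla u|)\ge-z^2+0.075\,z.
\]
\end{lem}

\noindent\textbf{Proof.} Write $T=T(u)$ and $J=J(u)$. Since
$-\Delta\Phi_u=4\pi u^2$ and $\|\nabla\Phi_u\|_2^2=8\pi J$, we have
\begin{equation}\label{CS}
\int u^2\chi\le\Big(\frac J{2\pi}\Big)^{1/2}\|\nabla\chi\|_2\quad
\text{for }\chi\in\dot H^1(\R^3).
\end{equation}
As in \cite{Li}, the choice $\chi=u$ gives $\int u^3\le(TJ/\pi)^{1/2}$. Hence, by
H\"older's inequality,
\begin{equation}\label{est1}
\int u^{8/3}\le\Big(\frac{2TJ}\pi\Big)^{1/3}\le0.861\,(TJ)^{1/3},\qquad
\int u|\nabla u|\le2\sqrt T.
\end{equation}

For $m>0$ and $r=|x|$, split
\[
\frac1r=\frac1{r(1+mr)^2}+\chi_m,\qquad
\chi_m:=\frac m{1+mr}+\frac m{(1+mr)^2}.
\]
The positive function $f=(1+mr)^{-1}$ solves
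$-\Delta f=2m\,r^{-1}(1+mr)^{-2}f$. Therefore
$\int u^2r^{-1}(1+mr)^{-2}\le T/m$. A direct integration gives
$\|\nabla\chi_m\|_2^2=16\pi m/5$. By \eqref{CS},
\begin{equation}\label{est2}
\int\frac{u^2}{|x|}\le\inf_{m>0}\Big(\frac Tm+\sqrt{\frac{8mJ}5}\Big)
=3\Big(\frac{2TJ}5\Big)^{1/3}\le2.22\,(TJ)^{1/3}.
\end{equation}

Combining \eqref{Dh}, \eqref{est1} and \eqref{est2}, we obtain
\begin{align*}
\frac Tz-\int\frac{u^2}{|x|}+2J+\int\D h
&\ge\Big(\frac{0.9T}z+2J-3.2\,(TJ)^{1/3}\Big)
+\Big(\frac{0.1T}z-0.135\sqrt T\Big)-0.204\\
&\ge-0.675z-0.046z-0.204\ \ge\ -0.925z.
\end{align*}
Here we used the arithmetic-geometric mean inequality, together with
$3.2^3<27\cdot1.8\cdot0.675$ and $0.135^2<4\cdot0.1\cdot0.046$. The ground state
energy of the hydrogenic atom gives
\[
\frac{z-1}z\Big(T-z\int\frac{u^2}{|x|}\Big)\ge-z(z-1).
\]
Adding the last two estimates proves the lemma. \qed

\medskip
The second estimate is of spectral type and bounds $\mu$ from above.

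\begin{lem}\label{lem:upper}
Let $u$ be a ground state, and let $\psi$ be Lipschitz with compact support in
$\{u<t_0\}$. Then for $0<\vartheta\le1$,
\begin{equation}\label{picone}
(1-\vartheta)\int\psi^2|\nabla\ln u|^2\le
\frac1\vartheta\int|\nabla\psi|^2+2\int(V+\Phi_u-\mu)\psi^2.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} By Lemma \ref{lem:min} (3) and \eqref{contact}, the
function $M:=u^{-1}(|\nabla u|L_p-uh_u)^{1/2}$ satisfies $M\ge|\nabla\ln u|$ and
$M\ge|L_\xi|/u$ almost everywhere on the support of $\psi$. Testing \eqref{EL}
with $\psi^2/u$ gives
\[
\int\psi^2M^2=2\int\psi\nabla\psi\cdot\frac{L_\xi}u+2\int(V+\Phi_u-\mu)\psi^2.
\]
It remains to use
$2|\psi||\nabla\psi|M\le\vartheta\psi^2M^2+\vartheta^{-1}|\nabla\psi|^2$. \qed

\medskip
Now fix $z\ge1$, and suppose that $u_n\ge0$ is a minimizer of $E_z(R_n)$, where
$R_n\to\infty$. Denote the potentials by $V_n$, the nuclei by $y_1^n,y_2^n$, and
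the chemical potentials by $\mu_n$. By Lemma \ref{lem:min}, after passing to a
subsequence we have $\mu_n\to\mu_\infty$ and
\begin{equation}\label{conv}
u_n(\cdot+y_i^n)\to g_i\quad\text{locally uniformly and weakly in }H^1(\R^3),
\quad i=1,2.
\end{equation}
The profiles satisfy $\int g_1^2+\int g_2^2\le2$. By \eqref{harnack}, each $g_i$
tends to zero at infinity, and it is either positive everywhere or identically
zero. Since the total mass is bounded, \eqref{conv} also implies
\begin{equation}\label{conv2}
\Phi_{u_n}(\cdot+y_i^n)\to\Phi_{g_i},\qquad
V_n(\cdot+y_i^n)+\frac z{|x|}\to0\qquad\text{locally uniformly}.
\end{equation}

\begin{lem}\label{lem:profiles}
Both profiles $g_1$ and $g_2$ are positive, and $\mu_\infty<0$.
\end{lem}

\noindent\textbf{Proof.} {\em Step 1.} Suppose that one profile vanishes, say
$g_1\equiv0$. For any $\psi\in C_0^\infty(\R^3)$ and large $n$, we may apply
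\eqref{picone} to $\psi(\cdot-y_1^n)$ with $\vartheta=1$. By \eqref{conv2},
\[
\mu_\infty\int\psi^2\le\frac12\int|\nabla\psi|^2-z\int\frac{\psi^2}{|x|}.
\]
Thus $2\mu_\infty\le-z^2$. On the other hand,
$\int u_n^2|x-y_1^n|^{-1}=\Phi_{u_n}(y_1^n)\to0$. Hence \eqref{mu} and Lemma
\ref{lem:lower}, centered at $y_2^n$, give $2\mu_\infty\ge-z^2+0.075z$. This
contradiction shows that $g_1,g_2>0$.

{\em Step 2.} Suppose that $\mu_\infty\ge0$. One of the profiles, which we call
$g$, satisfies $\int g^2\le1\le z$. By Newton's theorem, the mean of
$\Phi_g-z/|x|$ over every sphere centered at $0$ is nonpositive. Choose
$\varrho_0$ such that $g<t_0/2$ for $|x|\ge e^{\varrho_0-1}$. We apply
\eqref{picone} with $\vartheta=\frac12$ and pass to the limit, using weak lower
semicontinuity on the left side. This yields
\begin{equation}\label{hardy}
\int\psi^2|\nabla\ln g|^2\le4\int|\nabla\psi|^2
\end{equation}
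for all radial Lipschitz functions $\psi$ with compact support in
$\{|x|\ge e^{\varrho_0-1}\}$.

Let $m(\varrho)$ be the mean of $\ln g$ over $\{|x|=e^\varrho\}$. Take
$\psi=|x|^{-1/2}\zeta(\ln|x|)$, where $\zeta=1$ on $[\varrho_0,\varrho_0+l]$ and
$\zeta$ decreases linearly to zero on the two adjacent unit intervals. Then
\eqref{hardy} gives
\[
\int_{\varrho_0}^{\varrho_0+l}|m'|^2d\varrho\le
\int_\R(\zeta^2+4\zeta'^2)d\varrho\le l+9.
\]
Hence $m(\varrho_0+l)\ge m(\varrho_0)-l-5$ for all $l>0$. By Jensen's
inequality, the mean of $g^2$ over $\{|x|=r\}$ is then at least $C^{-1}r^{-2}$
for large $r$. This contradicts $g\in L^2(\R^3)$. \qed

\subsection{Proof of Theorem \ref{th1}}

Suppose that the theorem fails for some $z\ge1$. Then there are minimizers $u_n$
with $R_n\to\infty$ as above, and Lemma \ref{lem:profiles} applies. Put
\[
\nu:=\min\Big\{1,\frac{|\mu_\infty|}2\Big\},\qquad
r_0:=\frac{8z}{|\mu_\infty|},\qquad
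t_*:=\min\Big\{t_\nu,\ \frac12\min_{i=1,2}\ \min_{|x|\le r_0}g_i(x)\Big\}>0.
\]
For large $n$, we have $u_n>t_*$ on the two balls $B_{r_0}(y_i^n)$ by
\eqref{conv}. Outside these balls,
\[
V_n-\mu_n\ge-\frac{2z}{r_0}-\mu_n\ge\nu.
\]
Thus \eqref{hyp} holds for $u_n$. By Theorem \ref{th2}, the set $K_{t_*/2}$
associated with $u_n$ is connected. It contains both nuclei.

Between the nuclei there are at least $R_n/4$ disjoint open slabs of width $2$
perpendicular to the bond. One of them carries mass at most $8/R_n$. On its
middle plane $\Pi_n$, \eqref{harnack} gives
\[
u_n(x)^2\le C\int_{B_1(x)}u_n^2\le\frac C{R_n}.
\]
For large $n$, the plane $\Pi_n$ is therefore an unbounded connected subset of
$\{u_n<t_*/2\}$, and so $\Pi_n\subset O_{t_*/2}$. Since $\Pi_n$ separates $y_1^n$
from $y_2^n$, the set $K_{t_*/2}$ is disconnected. This contradiction proves
Theorem \ref{th1}. \qed

\end{document}
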